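\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\DeclareMathOperator{\Div}{div}
\title{A short proof of differentiability with respect to controls for incompressible two-phase Navier-Stokes equations with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Diehl, Haubner, Ulbrich and Ulbrich proved that small solutions of the two-phase Navier-Stokes equations with surface tension depend differentiably on the initial velocity and on a distributed control. We give a shorter proof, which takes from the theory of two-phase flow only the $L_p$-maximal regularity of the linear problem. The implicit function theorem is applied to increments of the nonlinear operator, and these satisfy the linear compatibility conditions automatically. In coordinates with a flat interface we obtain analytic dependence on the controls and uniqueness in the whole solution class. One lemma on vertical shifts carries the result over to physical coordinates. We also show that the statement about the physical pressure has to be understood locally in space.
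\end{abstract}

\noindent{\bf Keywords.} two-phase flow, surface tension, optimal control, control-to-state mapping, maximal regularity, implicit function theorem

\section{Introduction}

Two immiscible incompressible fluids with constant densities $\rho_1,\rho_2>0$ and viscosities $\mu_1,\mu_2>0$ fill $\R^{n+1}$, $n\ge1$. At time $t$ they occupy the regions $\Omega_1(t)$ below and $\Omega_2(t)$ above the graph $\Gamma(t)$ of a function $h(t,\cdot):\R^n\to\R$. Let $\rho=\rho_i$ and $\mu=\mu_i$ on $\Omega_i(t)$. We write $\nu$ for the upward unit normal of $\Gamma(t)$, $V$ for its normal velocity, $\kappa=-\Div_\Gamma\nu$ for its curvature, and $[\,\cdot\,]$ for the upper trace minus the lower trace. With $D(u)=\nabla u+\nabla u^\top$ and the surface tension coefficient $\sigma>0$, the velocity $u$ and the pressure $q$ obey
\begin{equation}\label{P}
\begin{aligned}
\rho(\partial_tu+u\cdot\nabla u)-\mu\Delta u+\nabla q&=c,\quad \Div u=0&&\text{in }\R^{n+1}\setminus\Gamma(t),\\
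[q]\nu-[\mu D(u)]\nu&=\sigma\kappa\nu,\quad [u]=0,\quad V=u\cdot\nu&&\text{on }\Gamma(t),\\
u(0)&=u_0,\quad h(0)=h_0.
\end{aligned}
\end{equation}
The controls are the initial velocity $u_0$ and the force $c$. Gradient based optimization requires the state to be a differentiable function of them.

Local solutions of two-phase problems were constructed in Lagrangian coordinates in \cite{Den}, among other works. Pr\"uss and Simonett \cite{PS1,PS2} flatten the interface and use $L_p$-maximal regularity, and \cite{KPW} extends this approach to bounded domains. Optimal control has been studied mostly for diffuse interface models, see e.g.\ \cite{GHK,HW}. For the sharp interface model \eqref{P}, differentiability of the control-to-state mapping is the main result of Diehl, Haubner, Ulbrich and Ulbrich \cite{DHUU}. It is their Theorem~8 in flat coordinates and their Theorem~13 for data in physical coordinates. (All references to \cite{DHUU} are to the arXiv version of March 2020.) They apply it to Volume-of-Fluid sensitivities and to objective functionals, which we do not revisit.

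The obstacle is that the compatibility conditions for $(u_0,h_0)$ are nonlinear and differ from those of the linearized problem. In \cite{DHUU}, following \cite{PS1}, this is overcome by a reference function that depends nonlinearly on the data. It is built from an initial pressure jump, three auxiliary heat flows and a Stokes problem. Its smoothness is derived from results on superposition operators in fractional trace spaces, and a differentiable version of the contraction principle is then developed and applied.

Our proof needs none of these steps. We write the problem as $\Phi(z)=(\hat c,0)$ in such a way that the increment
\[
\Phi(a+\zeta)-\Phi(a)
\]
satisfies the homogeneous linear compatibility conditions for \emph{every} $a$, as soon as $\zeta$ has zero initial velocity and height. The implicit function theorem inverts this increment, with $a$ as a free parameter. We may then take for $a$ any \emph{linear} extension of the initial data, and the control-to-state mapping is given by the single formula \eqref{formula}. The same local inversion, combined with translation in time, gives uniqueness among all solutions, whereas the contraction argument gives it in a small ball. For physical coordinates, one integral identity replaces the separate remainder estimates of \cite[Lem.~11, 12]{DHUU}.

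Theorems \ref{thm:flat} and \ref{thm:phys} below contain the two theorems of \cite{DHUU}, with one necessary correction. The physical pressure is asserted there to be differentiable with values in $L_p$ over all of space, but in general it does not belong to this space (Remark \ref{rem:pressure}). We prove the assertion on every bounded set, and globally for the difference of the physical and the transformed pressure.

Several ingredients are known. The functional setting and the linear theory are those of \cite{PS1}, and Lemma \ref{lem:Phi} is a local variant of \cite[Prop.~6.2]{PS1}, for which we include a proof. The pressure-free form of the tangential stress condition appears in \cite[Sect.~2]{KPW}. The implicit function theorem is an established tool for parabolic problems with nonlinear boundary conditions, see \cite{LPS}. It is used in \cite{PS1} to prove analyticity in space and time, and in \cite{MM} to prove analytic dependence on the data in stationary fluid-structure interaction.

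Section \ref{sec:2} sets up the operator $\Phi$ and the function spaces. Section \ref{sec:31} treats the flat coordinates and section \ref{sec:32} the physical ones.

\section{Transformation to a fixed interface}\label{sec:2}

Throughout, $p>n+3$ and $t_0>0$ are fixed and $J=(0,t_0)$. Points of $\R^{n+1}$ are written $(x,y)\in\R^n\times\R$, and $\dot\R^{n+1}=\{y\neq0\}$. A Sobolev space over a set with two components is the product of the spaces over the components. We define the vertical shift and the transformed unknowns by
\[
(\tau_hf)(t,x,y)=f(t,x,y+h(t,x)),\qquad \hat u=(v,w)=\tau_hu,\qquad \pi=\tau_hq,
\]
where $w$ is the last component of $\hat u$. Likewise $\hat c=\tau_hc$ and $\hat u_0=\tau_{h_0}u_0$. The coefficients $\hat\rho=\tau_h\rho$ and $\hat\mu=\tau_h\mu$ are constant on each half-space. Let $\gamma$ be the trace on $y=0$, and set
\begin{gather*}
\nabla^h=(\nabla_x-\nabla h\,\partial_y,\ \partial_y),\qquad
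\mathcal D=\nabla^h\hat u+(\nabla^h\hat u)^\top,\qquad m=(-\nabla h,1),\\
\beta=(1+|\nabla h|^2)^{-1/2},\qquad
\hat\kappa=\beta\Delta h-\beta^3\,\nabla h^\top\nabla^2h\,\nabla h .
\end{gather*}
The stress condition in \eqref{P} says that the vector $([\pi]-\sigma\hat\kappa)m-[\hat\mu\mathcal D]m$ vanishes. The $n\times(n+1)$ matrix $P=(I_n,\nabla h)$ has kernel $\R m$. Hence a vector vanishes if and only if its image under $P$ and its last component vanish. For $z=(\hat u,\pi,h)$ with $[\hat u]=0$ we therefore define $\Phi=(\Phi_u,\Phi_d,\Phi_v,\Phi_w,\Phi_h)$ by
\begin{align*}
\Phi_u&=\hat\rho\bigl(\partial_t\hat u-\partial_th\,\partial_y\hat u+(\hat u\cdot\nabla^h)\hat u\bigr)-\hat\mu(\nabla^h\cdot\nabla^h)\hat u+\nabla^h\pi,\\
\Phi_d&=\Div\hat u-\nabla h\cdot\partial_yv,\\
\Phi_v&=-P[\hat\mu\mathcal D]m,\\
\Phi_w&=[\pi]-\sigma\hat\kappa-e_{n+1}^\top[\hat\mu\mathcal D]m,\\
\Phi_h&=\partial_th-\gamma w+\gamma v\cdot\nabla h .
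\end{align*}
By the chain rule, \eqref{P} becomes
\begin{equation}\label{Pt}
\Phi(z)=(\hat c,0),\qquad (\hat u(0),h(0))=(\hat u_0,h_0),
\end{equation}
where $0$ stands for the last four components and the equations hold almost everywhere. This is the transformed problem of \cite{DHUU,PS1}, after $\nabla h$ times the last stress equation has been added to the first $n$. The linear part of $\Phi$ is
\begin{align*}
Lz=\bigl(&\hat\rho\partial_t\hat u-\hat\mu\Delta\hat u+\nabla\pi,\ \Div\hat u,\ -[\hat\mu(\partial_yv+\nabla_xw)],\\
&[\pi]-\sigma\Delta h-2[\hat\mu\partial_yw],\ \partial_th-\gamma w\bigr).
\end{align*}

The components $\Phi_d$ and $\Phi_v$ contain neither the pressure nor a time derivative, so they can be evaluated on initial data. We call the data \emph{compatible} if
\begin{equation}\label{comp}
[\hat u_0]=0,\qquad \Phi_d(\hat u_0,h_0)=0,\qquad \Phi_v(\hat u_0,h_0)=0 .
\end{equation}
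Since $\ker P=\R m$, these are the conditions of \cite{DHUU}: $[u_0]=0$, $\Div u_0=0$, and $[\mu D(u_0)]\nu$ has no tangential part. For fixed $h_0$ they are linear in $\hat u_0$.

The initial data lie in $\U_{\hat u}=W_p^{2-2/p}(\dot\R^{n+1})^{n+1}$ and $\U_h=W_p^{3-2/p}(\R^n)$. The remaining spaces are
\begin{align*}
\E_1&=\{\hat u\in H_p^1(J;L_p(\R^{n+1}))^{n+1}\cap L_p(J;H_p^2(\dot\R^{n+1}))^{n+1}:[\hat u]=0\},\\
\E_2&=L_p(J;\dot H_p^1(\dot\R^{n+1})),\\
\E_3&=W_p^{1/2-1/(2p)}(J;L_p(\R^n))\cap L_p(J;W_p^{1-1/p}(\R^n)),\\
\E_4&=W_p^{2-1/(2p)}(J;L_p(\R^n))\cap H_p^1(J;W_p^{2-1/p}(\R^n))\\
&\qquad\cap W_p^{1/2-1/(2p)}(J;H_p^2(\R^n))\cap L_p(J;W_p^{3-1/p}(\R^n)),\\
\F_1&=L_p(J\times\R^{n+1})^{n+1},\\
\F_2&=H_p^1(J;\dot H_p^{-1}(\R^{n+1}))\cap L_p(J;H_p^1(\dot\R^{n+1})),\\
\F_3&=\E_3^n\times\E_3,\\
\F_4&=W_p^{1-1/(2p)}(J;L_p(\R^n))\cap L_p(J;W_p^{2-1/p}(\R^n)),
\end{align*}
where $\dot H^{\pm1}_p$ are the homogeneous Sobolev spaces. Put $\F=\F_1\times\F_2\times\F_3\times\F_4$ and
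\[
\E=\{(\hat u,\pi,h)\in\E_1\times\E_2\times\E_4:[\pi]\in\E_3\},
\]
normed by $\|\hat u\|_{\E_1}+\|\nabla\pi\|_{L_p}+\|[\pi]\|_{\E_3}+\|h\|_{\E_4}$. Pressures that differ by a function of $t$ are identified, and we use the representative with $\int_{[-1,1]^n}\pi(t,x,0-)\,dx=0$. Then $\E$ is a Banach space. Poincar\'e's inequality on the two halves of a large cube gives
\begin{equation}\label{poin}
\|\pi\|_{L_p(J\times K)}\le C_K\|z\|_\E\qquad\text{for every bounded open }K\subset\R^{n+1}.
\end{equation}

We use four standard properties of these spaces.
\begin{itemize}
\item[(E)] \emph{Embeddings} \cite[Lem.~6.1]{PS1}, \cite[Thm.~III.4.10.2]{Am}. With $BC^k$ denoting functions with bounded continuous derivatives up to order $k$,
\begin{gather*}
\E_1\hookrightarrow C(\bar J;\U_{\hat u}),\qquad \U_{\hat u}\hookrightarrow BC^1(\dot\R^{n+1})^{n+1},\qquad \U_h\hookrightarrow BC^2(\R^n),\\
\E_3\hookrightarrow C(\bar J;L_p(\R^n)),\qquad \E_4\hookrightarrow C^1(\bar J;BC^1(\R^n))\cap C(\bar J;BC^2(\R^n)).
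\end{gather*}
\item[(T)] \emph{Traces} \cite[Ch.~II, Lem.~3.4]{LSU}. Componentwise, $\hat u\mapsto\gamma\hat u$ is bounded from $\E_1$ to $\F_4$, and $\hat u\mapsto[\hat\mu\nabla\hat u]$ is bounded from $\E_1$ to $\E_3$.
\item[(M)] \emph{Multipliers.} Bounded Lipschitz functions act boundedly on $W_p^\theta$ for $0\le\theta\le1$, in time as well as in space. This is immediate from the Slobodetskii norm.
\item[(G)] \emph{Gluing.} Let $0\le\theta<2$ and $\theta\ne1/p,\,1+1/p$. Two $W_p^\theta$-functions on adjacent intervals or half-spaces form a $W_p^\theta$-function on the union, with a corresponding norm bound, if their traces of all orders below $\theta-1/p$ agree. This follows from Hardy's inequality \cite[Sect.~1.4.4, 1.5.1]{Gr}. For functions with values in a Banach space, that inequality is applied to the norm.
\end{itemize}

\section{Well-posedness and differentiable dependence on the controls}

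\subsection{Results in flat coordinates}\label{sec:31}

The following linear theorem, on which \cite{DHUU} also rests, is the only solvability result for two-phase flow that we quote.

\begin{theorem}[{\cite[Thm.~5.1, Lem.~6.1(e)]{PS1}}]\label{thm:lin}
Let $(f,f_d,g_v,g_w,g_h)\in\F$ and $(\hat u_0,h_0)\in\U_{\hat u}\times\U_h$ satisfy
\[
[\hat u_0]=0,\qquad \Div\hat u_0=f_d(0),\qquad -[\hat\mu(\partial_yv_0+\nabla_xw_0)]=g_v(0).
\]
Then exactly one $z\in\E$ satisfies $Lz=(f,f_d,g_v,g_w,g_h)$ and $(\hat u(0),h(0))=(\hat u_0,h_0)$. It depends continuously on the data.
\end{theorem}

\begin{lemma}\label{lem:Phi}
The mapping $\Phi$ is real analytic from a neighborhood of $0$ in $\E$ to $\F$, with $\Phi(0)=0$ and $D\Phi(0)=L$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the Banach algebra of bounded Lipschitz functions on $J\times\R^n$. By (E), $h\mapsto\nabla h$ is bounded from $\E_4$ to $\mathcal A^n$. The binomial series shows that $h\mapsto\beta\in\mathcal A$ is analytic near $0$. Since $\Phi$ is a polynomial in $\beta$, $z$ and derivatives of $z$, it suffices to check that the products involved are bounded multilinear mappings.

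In $\Phi_u$, each term has one factor $\partial_t\hat u$, $\nabla\hat u$, $\nabla^2\hat u$ or $\nabla\pi$, which lies in $L_p$. The other factors are among $\hat u,\partial_th,\nabla h,\nabla^2h$ and are bounded by (E).

We have $\Phi_d\in L_p(J;H_p^1(\dot\R^{n+1}))$ because $\nabla h\in\mathcal A^n$. Moreover, $\Phi_d$ is the divergence of the field $\hat u-(\nabla h\cdot v)e_{n+1}$, which has no jump and lies in $H_p^1(J;L_p)$. Hence $\Phi_d\in H_p^1(J;\dot H_p^{-1}(\R^{n+1}))$.

In $\Phi_v$ and $\Phi_w$, each term has one factor $[\hat\mu\nabla\hat u]$, $[\pi]$ or $\nabla^2h$, which lies in $\E_3$ by (T) or by definition. The other factors lie in $\mathcal A$, so (M) applies.

In $\Phi_h$, the linear terms lie in $\F_4$ by definition and (T). The product $\gamma v\cdot\nabla h$ lies in $W_p^{1-1/(2p)}(J;L_p)$ by (T) and (M). Its gradient is $(\nabla_x\gamma v)\nabla h+(\nabla^2h)\gamma v$. In both summands the first factor lies in $L_p(J;W_p^{1-1/p})$ and the second in $C(\bar J;BC^1)$, so (M) applies again.

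The values of $\Phi(0)$ and $D\Phi(0)$ can be read off from the formulas.
\end{proof}

\begin{lemma}\label{lem:ext}
There is a bounded linear operator
\[
\Lambda:\{(\hat u_0,h_0)\in\U_{\hat u}\times\U_h:[\hat u_0]=0\}\to\E
\]
such that $\Lambda(\hat u_0,h_0)$ has initial velocity $\hat u_0$ and initial height $h_0$.
\end{lemma}

\begin{proof}
Let $h^*$ be the height component of the solution in Theorem \ref{thm:lin} whose only nonzero datum is $h_0$. Split $\hat u_0$ into its odd and even parts with respect to $y$. Since $[\hat u_0]=0$, the odd part $\phi$ and its gradient have no jump, so $\phi\in W_p^{2-2/p}(\R^{n+1})$ by (G). Let $\psi\in W_p^{2-2/p}(\R^{n+1})$ be obtained from the even part on $\{y>0\}$ by a bounded extension operator. The heat semigroup maps $W_p^{2-2/p}(\R^{n+1})$ boundedly into $H_p^1(J;L_p)\cap L_p(J;H_p^2)$, see \cite[Sect.~III.4.10]{Am}. Thus
\[
\hat u^*(t,x,y)=(e^{t\Delta}\phi)(x,y)+(e^{t\Delta}\psi)(x,|y|)
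\]
lies in $\E_1$ and has initial value $\hat u_0$. Put $\Lambda(\hat u_0,h_0)=(\hat u^*,0,h^*)$.
\end{proof}

For fixed $h_0$, the compatible initial velocities form a closed linear subspace of $\U_{\hat u}$. As in \cite{DHUU}, derivatives with respect to the initial velocity are taken in this subspace.

\begin{theorem}\label{thm:flat}
Let $p>n+3$ and $t_0>0$. There is $\hat\varepsilon_0>0$ such that \eqref{Pt} has exactly one solution $z=\mathcal S(\hat u_0,h_0,\hat c)\in\E$ whenever $(\hat u_0,h_0,\hat c)\in\U_{\hat u}\times\U_h\times\F_1$ satisfies \eqref{comp} and
\[
\|\hat u_0\|_{\U_{\hat u}}+\|h_0\|_{\U_h}+\|\hat c\|_{\F_1}<\hat\varepsilon_0 .
\]
On this set of data, $\mathcal S$ is Lipschitz continuous. For fixed $h_0$ it is real analytic, and hence infinitely differentiable, with respect to $(\hat u_0,\hat c)$.
\end{theorem}

\begin{proof}
\emph{Step 1: inversion of the increment.} Consider the closed subspaces
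\begin{align*}
\E^0&=\{(\hat u,\pi,h)\in\E:\hat u(0)=0,\ h(0)=0\},\\
\F^0&=\{(f,f_d,g_v,g_w,g_h)\in\F:f_d(0)=0,\ g_v(0)=0\}.
\end{align*}
By Theorem \ref{thm:lin}, $L:\E^0\to\F^0$ is an isomorphism. By (E), the traces of $\Phi_d(z)$ and $\Phi_v(z)$ at $t=0$ are $\Phi_d(\hat u(0),h(0))$ and $\Phi_v(\hat u(0),h(0))$. For small $a\in\E$ and $\zeta\in\E^0$ this gives
\begin{align}
\Phi(a+\zeta)-\Phi(a)&\in\F^0,\label{key1}\\
\Phi(a)&\in\F^0\quad\text{if the initial values of $a$ are compatible.}\label{key2}
\end{align}
An analytic mapping with values in a closed subspace is analytic into that subspace. Thus, by Lemma \ref{lem:Phi} and \eqref{key1},
\begin{equation}\label{incr}
\Phi(a+\zeta)-\Phi(a)=b,\qquad (\zeta,a,b)\in\E^0\times\E\times\F^0,
\end{equation}
is an analytic equation in $\F^0$ near the origin, and its derivative with respect to $\zeta$ at the origin is $L$. The analytic implicit function theorem \cite[Sect.~15]{De} yields $\delta,\eta>0$ such that, for $\|a\|+\|b\|<\eta$, equation \eqref{incr} has exactly one solution $\zeta=\Theta(a,b)$ with $\|\zeta\|<\delta$. The mapping $\Theta$ is analytic and $\Theta(a,0)=0$. We decrease $\eta$ so that $\Theta$ and $\Phi$ are Lipschitz continuous on the balls of radius $\eta$.

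\emph{Step 2: the control-to-state mapping.} Given small compatible data, put $a=\Lambda(\hat u_0,h_0)$ and $b=(\hat c,0)-\Phi(a)$. Then $b\in\F^0$ by \eqref{key2}, and $\|a\|+\|b\|<\eta$ if $\hat\varepsilon_0$ is small. Hence
\begin{equation}\label{formula}
\mathcal S(\hat u_0,h_0,\hat c):=a+\Theta\bigl(a,\,(\hat c,0)-\Phi(a)\bigr),\qquad a=\Lambda(\hat u_0,h_0),
\end{equation}
solves \eqref{Pt}. It is a composition of Lipschitz mappings and vanishes for zero data. For fixed $h_0$, the pair $(a,b)$ is an analytic function of $(\hat u_0,\hat c)$ with values in the closed subspace $\E\times\F^0$. So $\mathcal S$ is analytic in $(\hat u_0,\hat c)$.

\emph{Step 3: uniqueness in all of $\E$.} Let $z$ be the solution \eqref{formula}, and let $z+\zeta\in\E$ be any solution for the same data. At $t=0$, the equations $\Phi_w=0$ and $\Phi_h=0$ determine $[\pi]$ and $\partial_th$ from $(\hat u_0,h_0)$. Hence all time traces of $\zeta$ at $t=0$ vanish, namely those of the velocity, the pressure jump, the height and its time derivative.

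Extend $\zeta$ by zero to $(-t_0,t_0)$, and extend $z$ by $z(-t)=4z(t/2)-3z(t)$, which matches values and first derivatives at $t=0$. By (G), both extensions have the regularity of $\E$ on $(-t_0,t_0)$. For $0\le s\le t_0$ let
\[
z_s=z(\cdot-s)|_J,\qquad \zeta_s=\zeta(\cdot-s)|_J\in\E^0 .
\]
Then $\|z_s\|\le C\|z\|<\eta$ for all $s$, after a further reduction of $\hat\varepsilon_0$ that does not depend on $\zeta$. Moreover,
\[
\Phi(z_s+\zeta_s)=\Phi(z_s).
\]
Indeed, for $t<s$ we have $\zeta_s=0$, and for $t>s$ both sides equal $(\hat c(t-s),0)$. By Step 1, $\|\zeta_s\|<\delta$ therefore implies $\zeta_s=\Theta(z_s,0)=0$. Translations are continuous in the spaces $W_p^\theta$, so $s\mapsto\|\zeta_s\|$ is continuous. This function vanishes at $s=t_0$ and takes no value in $(0,\delta)$. It thus vanishes at $s=0$, which means $\zeta=0$.
\end{proof}

\subsection{Results in physical coordinates}\label{sec:32}

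The control, the velocity and the pressure are all transformed by vertical shifts, so one lemma covers the three of them.

\begin{lemma}\label{lem:shift}
Let $Y=L_p(J\times\R^{n+1})$, or $Y=C(\bar J;L_{\tilde p}(\R^{n+1}))$ with $p\le\tilde p<\infty$. For $h\in\E_4$ the shift $\tau_h$ is an isometry of $Y$. The mapping
\[
R:Y\times\E_4\to Y,\qquad R(g,h)(t,x,y)=\int_0^{h(t,x)}g(t,x,y+s)\,ds,
\]
is continuously differentiable, with $D_hR(g,h)k=k\,\tau_hg$, and
\begin{equation}\label{Rlip}
\|R(g,h+k)-R(g,h)\|_Y\le\|k\|_\infty\|g\|_Y .
\end{equation}
Every locally integrable $f$ with $\partial_yf\in Y$ satisfies $\tau_hf=f+R(\partial_yf,h)$.
\end{lemma}

\begin{proof}
At each time the shift preserves Lebesgue measure. If $g\in C_c(\bar J\times\R^{n+1})$, then $h\mapsto\tau_hg\in Y$ is continuous by uniform continuity of $g$. Such $g$ are dense in $Y$. Hence $\tau_h$ is an isometry of $Y$, and $(g,h)\mapsto\tau_hg$ is continuous on $Y\times\E_4$. Now $R(g,0)=0$ and
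\[
R(g,h+k)-R(g,h)=k\int_0^1\tau_{h+sk}\,g\,ds .
\]
This identity gives \eqref{Rlip} and shows that $D_hR(g,h)k=k\,\tau_hg$, which is continuous in $(g,h)$ in the operator norm. Since $R$ is linear in $g$, we have $D_gR(g,h)=R(\cdot,h)$, which is continuous in the operator norm by \eqref{Rlip}. So $R$ is continuously differentiable. The last assertion is the fundamental theorem of calculus on vertical lines.
\end{proof}

The spaces for the physical data are
\[
\U_u(h_0)=W_p^{2-2/p}(\R^{n+1}\setminus\Gamma(0))^{n+1},\qquad \U_c=L_p(J;H_p^1(\R^{n+1}))^{n+1}.
\]
As $\nabla u$ and $q$ jump across the interface, we also consider extensions of each phase. Let $\hat u_\pm$ be obtained from the restriction of $\hat u$ to $\{\pm y>0\}$ by any bounded extension operator for $H_p^2$, and let $\pi_\pm(t,x,y)=\pi(t,x,\pm|y|)$. Put
\[
u=\tau_{-h}\hat u,\qquad u_\pm=\tau_{-h}\hat u_\pm,\qquad q_\pm=\tau_{-h}\pi_\pm .
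\]

\begin{theorem}\label{thm:phys}
Let $p>n+3$ and $t_0>0$. There is $\varepsilon_0>0$ such that, for all compatible data with
\[
\|u_0\|_{\U_u(h_0)}+\|h_0\|_{\U_h}+\|c\|_{\U_c}<\varepsilon_0,
\]
problem \eqref{Pt} with $\hat u_0=\tau_{h_0}u_0$ and $\hat c=\tau_hc$ has exactly one solution $z\in\E$. For fixed $h_0$, the following are continuously differentiable functions of $(u_0,c)$:
\begin{itemize}
\item[a)] $z\in\E$;
\item[b)] $u\in C(\bar J;L_{\tilde p}(\R^{n+1}))^{n+1}$, for every $\tilde p\in[p,\infty)$;
\item[c)] $u_\pm\in L_p(J;H_p^1(\R^{n+1}))^{n+1}$;
\item[d)] $q_\pm-\pi_\pm\in L_p(J\times\R^{n+1})$, and $q_\pm\in L_p(J\times K)$ for every bounded open $K\subset\R^{n+1}$.
\end{itemize}
The sensitivities are related by $\delta u=\tau_{-h}(\delta\hat u-\delta h\,\partial_y\hat u)$, and in the same way for $u_\pm$ and $q_\pm$.
\end{theorem}

\begin{proof}
a) For $\|h_0\|_{\U_h}\le1$, the mapping $(x,y)\mapsto(x,y+h_0(x))$ is bi-Lipschitz with a Lipschitz Jacobian matrix, uniformly in $h_0$ by (E). The chain rule and (M) give $\|\hat u_0\|_{\U_{\hat u}}\le C\|u_0\|_{\U_u(h_0)}$. Also $\|\tau_kc\|_{\F_1}=\|c\|_{\F_1}$ for every $k\in\E_4$. For small $\varepsilon_0$, Theorem \ref{thm:flat} therefore allows us to define, on all of $\E_4$,
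\[
T(k)=\text{height component of }\mathcal S(\hat u_0,h_0,\tau_kc).
\]
By the uniqueness in that theorem, the solutions $z\in\E$ are exactly the functions $\mathcal S(\hat u_0,h_0,\tau_hc)$ with $T(h)=h$.

We have $\tau_kc=c+R(\partial_yc,k)$. By \eqref{Rlip} and the Lipschitz continuity of $\mathcal S$, the Lipschitz constant of $T$ is at most $C\varepsilon_0$, which we may take to be at most $1/2$. So $T$ has exactly one fixed point $h$. By Theorem \ref{thm:flat} and Lemma \ref{lem:shift}, $T$ is continuously differentiable in $(k,u_0,c)$, and $I-D_kT$ is invertible because $\|D_kT\|\le1/2$. The implicit function theorem shows that $h$, and with it $z$, is continuously differentiable in $(u_0,c)$.

For the remaining parts we use $\tau_{-h}f=f+R(\partial_yf,-h)$, with $f$ depending linearly on $z$. By Lemma \ref{lem:shift}, the derivative of the right hand side is $\tau_{-h}(\delta f-\delta h\,\partial_yf)$, which gives the formulas for the sensitivities.

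b) By (E) and $[\hat u]=0$, both $\hat u$ and $\partial_y\hat u$ depend boundedly on $z$ in $C(\bar J;L_p\cap L_\infty)$, hence in $C(\bar J;L_{\tilde p})$. Take $f=\hat u$.

c) Take $f=\hat u_\pm$ and $f=\nabla\hat u_\pm$ with $Y=L_p(J\times\R^{n+1})$, and note that
\[
\nabla_xu_\pm=\tau_{-h}\nabla_x\hat u_\pm-\nabla h\;\tau_{-h}\partial_y\hat u_\pm,\qquad \partial_yu_\pm=\tau_{-h}\partial_y\hat u_\pm .
\]
Multiplication by $\nabla h$ is a bounded bilinear operation from $\E_4\times Y$ to $Y^n$.

d) We have $q_\pm-\pi_\pm=R(\partial_y\pi_\pm,-h)$, and $\partial_y\pi_\pm\in L_p(J\times\R^{n+1})$ depends boundedly on $z$. By \eqref{poin}, so does $\pi_\pm\in L_p(J\times K)$.
\end{proof}

\begin{remark}\label{rem:pressure}
{\rm In \cite[Lem.~11, Thm.~13]{DHUU}, part d) is stated for $q_\pm\in L_p(J\times\R^{n+1})$. This rests on a global version of \eqref{poin}, which does not hold, and the statement itself fails. To see this, let
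\[
\varphi(x,y)=(1+|x|^2+y^2)^{-(n+1)/(2p)},\qquad u_0=0,\quad h_0=0,\quad c=\epsilon\nabla\varphi
\]
with small $\epsilon>0$. Then $c\in\U_c$, and the solution is $u=0$, $h=0$, $q=\epsilon\varphi+\mathrm{const}$. For no choice of the constant is $q$ in $L_p$ on either half-space. Thus no normalization of the pressure and no choice of extension makes the global statement true.}
\end{remark}

\end{document}
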